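\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\F}[2]{F^{#1}_{(#2)}}
\newcommand{\E}[2]{E^{#1}_{(#2)}}
\newcommand{\V}[2]{V^{#1}_{(#2)}}
\newcommand{\la}{\lambda}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}
\title[Non-vanishing of branching multiplicities]
{Non-vanishing of branching multiplicities\\ for classical symmetric pairs in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

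Let $H\subset G$ be complex reductive groups. For irreducible representations
$\pi$ of $G$ and $\tau$ of $H$, write $[\pi,\tau]$ for the multiplicity of
$\tau$ in $\pi$. Howe, Tan and Willenbring \cite{HTW} expressed these numbers
through Littlewood--Richardson coefficients for the ten families of classical
symmetric pairs (Table I in \S3), provided that the partitions involved have
few rows compared with the rank. Here we ask which of the numbers are
\emph{non-zero}, with no assumption on the rank.

For the two families that involve only general linear groups, the answer is
given by the theorems of Klyachko \cite{Kl} and Knutson--Tao \cite{KT}.
Occurrence is unaffected by multiplying all highest weights by a positive
integer, a property called \emph{saturation}, and it is equivalent to the
solvability of an eigenvalue problem. For Littlewood's pair $O_n\subset GL_n$
saturation is false, even after the obvious parity condition is imposed.

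We show that this pair, and also $O_p\times O_q\subset O_{p+q}$, is saturated
for a different dilation, which stretches the \emph{columns} of the Young
diagrams together with the rank. Occurrence is then exactly a parity condition
plus an eigenvalue problem, and it can be decided in polynomial time. We also
show that in all ten families, in every rank, occurrence is equivalent to the
non-vanishing of one explicit Pfaffian. Both results come from dual pairs
acting on an exterior algebra. The deep input to the first is the recent
saturation theorem for even spin groups \cite{OA}. The second uses only
classical invariant theory.

\subsection{Parametrization of Representations}
We use the notation of \cite{HTW}. For a partition $\la$, the size is $|\la|$,
the number of rows is $\ell(\la)$, and the column lengths are
$\la'_1\ge\la'_2\ge\cdots$. Let $\la^{[k]}$ be the partition obtained by
repeating each row $k$ times. Its column lengths are $k\la'_j$.

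\smallskip\noindent\textbf{$GL_n$ Representations:}
For $\ell(\la^+)+\ell(\la^-)\le n$, the module $\F{(\la^+,\la^-)}{n}$ has
highest weight $(\la^+_1,\la^+_2,\dots,-\la^-_2,-\la^-_1)$. When $\la^-$ is
empty we write $\F{\la^+}{n}$.

\smallskip\noindent\textbf{$O_n$ Representations:}
Call $\la$ \emph{$n$-admissible} if $\la'_1+\la'_2\le n$. The traceless tensors
in $\F{\la}{n}$ then form an irreducible module $\E{\la}{n}$, and these are all
the irreducible $O_n$-modules \cite{GW}.

\smallskip\noindent\textbf{$Sp_{2n}$ Representations:}
For $\ell(\la)\le n$, the traceless tensors in $\F{\la}{2n}$ form the
irreducible module $\V{\la}{2n}$.

\smallskip\noindent\textbf{$\so_{2m}$ Representations:}
Let $m\ge2$. A weight is a vector in $\Z^m\cup(\frac12+\Z)^m$. The root lattice
$Q$ consists of the integer vectors with even sum. A weight $a$ is dominant if
$a_1\ge\dots\ge a_{m-1}\ge|a_m|$, and then $D(a)$ denotes the irreducible
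$\so_{2m}$-module of highest weight $a$. For a non-increasing weight $b$, let
$L(b)$ be the irreducible module of highest weight $b$ for the Levi subalgebra
$\gl_m\subset\so_{2m}$.

\subsection{Saturation and Eigenvalue Problems}
For $a\in\R^m$, let $X(a)$ be the block diagonal real matrix with blocks
$a_j\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and let
$\cO(a)$ be its conjugacy class under $SO_{2m}(\R)$. Put $\one=(1,\dots,1)$.
The matrix $J=X(\one)$ makes $\R^{2m}$ into $\C^m$. If $X$ is real and
skew-symmetric, then $\frac12(X-JXJ)$ commutes with $J$, so it is $\sqrt{-1}$
times a Hermitian operator on $\C^m$. We call the eigenvalues of this Hermitian
operator, in non-increasing order, the \emph{complex-linear spectrum} of $X$.

We shall use three known results. In them $a,b,c$ are dominant weights of
$\so_{2m}$, unless we say otherwise.

\begin{thm}[{\cite[Theorem 1.1]{OA}}]\label{sat}
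Suppose that $a+b-c\in Q$ and that $[D(ka)\ot D(kb),D(kc)]>0$ for some integer
$k\ge1$. Then $[D(a)\ot D(b),D(c)]>0$.
\end{thm}

\begin{thm}[see \cite{BS}]\label{moment}
We have $[D(ka)\ot D(kb),D(kc)]>0$ for some integer $k\ge1$ if and only if
there are $X\in\cO(a)$ and $Y\in\cO(b)$ with $X+Y\in\cO(c)$. For a
non-increasing weight $b$, we have $[D(ka),L(kb)]>0$ for some integer $k\ge1$
if and only if some $X\in\cO(a)$ has complex-linear spectrum $b$.
\end{thm}

This is the moment map criterion for the diagonal subgroup of
$SO_{2m}(\R)\times SO_{2m}(\R)$ and for $U_m\subset SO_{2m}(\R)$.

\begin{thm}[{\cite[\S2]{BZ}; see also \cite{DM}}]\label{BZ}
There is a system of rational linear equations and inequalities, homogeneous
jointly in $a,b,c$ and some auxiliary variables, whose integer solutions for
fixed $a,b,c$ are counted by $[D(a)\ot D(b),D(c)]$. It can be written down in
time polynomial in $m$.
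\end{thm}

\subsection{The Littlewood Restriction Problem}
By the Cartan--Helgason theorem, $\F{\la}{n}$ has an $O_n$-invariant vector
exactly when all parts of $\la$ are even. Hence, for $n\ge2$, the trivial
representation occurs in $\F{(k,k)}{n}$ for all even $k$ and for no odd $k$,
although $|\la|$ is always even. So the usual saturation fails. However, the
number of odd parts of $\la$ is
\[
\la'_1-\la'_2+\la'_3-\la'_4+\cdots,
\]
which is a linear function of the columns. Part 2.1 of our theorem says that
\emph{every} obstruction to occurrence, apart from the parity of the total
size, is linear in the columns and the rank.

\section{Statement of the results}

Fix $m\ge2$. For a partition $\la$ with at most $m$ columns, put
\[
w_n(\la)=\Bigl(\frac n2-\la'_m,\ \dots,\ \frac n2-\la'_2,\ \frac n2-\la'_1\Bigr).
\]
This weight is non-increasing. It is dominant exactly when $\la$ is
$n$-admissible.

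\medskip\noindent\textbf{Main Theorem:}

\subsection{Bilinear Form: $O_n\subset GL_n$}
{\itshape Let $\ell(\la)\le n$, let $\mu$ be $n$-admissible, and let
$m\ge\max(2,\la_1,\mu_1)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $[\F{\la}{n},\E{\mu}{n}]>0$.
\item[(b)] $|\la|+|\mu|$ is even, and
$[\F{\la^{[k]}}{kn},\E{\mu^{[k]}}{kn}]>0$ for some $k\ge1$.
\item[(c)] $|\la|+|\mu|$ is even, and some $X\in\cO(w_n(\mu))$ has
complex-linear spectrum $w_n(\la)$.
\end{enumerate}}
\noindent This covers all rational representations of $GL_n$, because $\det^2$
is trivial on $O_n$.

\subsection{Direct Sum: $O_p\times O_q\subset O_{p+q}$}
{\itshape Let $\la,\mu,\nu$ be $(p+q)$-, $p$- and $q$-admissible respectively,
and let $m\ge\max(2,\la_1,\mu_1,\nu_1)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $[\E{\la}{p+q},\E{\mu}{p}\ot\E{\nu}{q}]>0$.
\item[(b)] $|\la|+|\mu|+|\nu|$ is even, and
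$[\E{\la^{[k]}}{kp+kq},\E{\mu^{[k]}}{kp}\ot\E{\nu^{[k]}}{kq}]>0$ for some
$k\ge1$.
\item[(c)] $|\la|+|\mu|+|\nu|$ is even, and there are $X\in\cO(w_p(\mu))$ and
$Y\in\cO(w_q(\nu))$ with $X+Y\in\cO(w_{p+q}(\la))$.
\end{enumerate}}

\subsection{All Ten Families}
To an irreducible representation $\pi$ of a classical group acting on $\C^N$ we
attach a module $M(\pi)$ and a list $B(\pi)$ of vectors in it. The module has
one summand for each column, and the list has one vector for each box. Let
$e_1,\dots,e_N$ be the standard basis. In the orthogonal and symplectic cases,
take the matrix of the form to be antidiagonal with entries $\pm1$.
\begin{itemize}
\item A column of length $c$ of $\la$, or of $\la^+$ in the case of $GL_N$,
contributes a summand $\C^N$ and the vectors $e_1,\dots,e_c$ in that summand.
\item A column of length $c$ of $\la^-$ contributes a summand $(\C^N)^*$ and
the vectors $e_N^*,\dots,e_{N+1-c}^*$ in that summand.
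\end{itemize}
For a product of classical groups, take the direct sum of the modules and
concatenate the lists.

Let $H\subset G$ be a pair from Table I, and let $\pi$ and $\tau$ be irreducible
representations of $G$ and $H$. Put $M=M(\pi)\oplus M(\tau^*)$, and let $\cA$
be the space of $H$-invariant skew-symmetric bilinear forms on $M$. It is
described explicitly in \S3.3. For $g\in G$, let $u_1,\dots,u_d$ be the list
$gB(\pi)$ followed by $B(\tau^*)$. For $\omega\in\cA$ define
\[
P(g,\omega)=\Pf\bigl(\omega(u_i,u_j)\bigr)_{1\le i,j\le d},
\]
with $P=0$ if $d$ is odd and $P=1$ if $d=0$.

\smallskip
{\itshape In every rank, $[\pi,\tau]$ is the dimension of the space of
functions on $G$ spanned by the $P(\,\cdot\,,\omega)$, $\omega\in\cA$. In
particular, $\tau$ occurs in $\pi$ if and only if $P$ is not identically zero.}

\subsection{Consequences}
In the algorithmic statements, the size of the input is the rank plus the total
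number of boxes. In other words, the input is written in unary.

\begin{cor}\label{cone}
For each $m$, the vectors $(n,\la',\mu')$ with $n\ge1$, $\la_1,\mu_1\le m$ and
$[\F{\la}{n},\E{\mu}{n}]>0$ are the integer points of a rational polyhedral
cone that have $n\ge1$ and $|\la|+|\mu|$ even. The corresponding statement holds
for the vectors $(p,q,\la',\mu',\nu')$ in 2.2. In both families, positivity of
the multiplicity can be decided in deterministic polynomial time.
\end{cor}

\begin{cor}\label{RP}
For all ten families, positivity of $[\pi,\tau]$ is in $\mathsf{RP}$. More
generally, $\min([\pi,\tau],r)$ can be computed with bounded error probability
in time polynomial in $r$ and the size of the input.
\end{cor}

\subsection{Remarks}
\begin{enumerate}
\item[(a)] \textbf{Rules outside the stable range.} Formulas for non-stable
multiplicities were given by Sundaram \cite{Su}, Enright and Willenbring
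\cite{EW}, Kwon \cite{Kw}, and Jang and Kwon \cite{JK}, among others. The last
paper gives a positive tableau rule for $O_n\subset GL_n$. Such a rule reduces
occurrence to the existence of a tableau, whereas 2.1 reduces it to linear
inequalities. The reciprocity of \S3.2 is well known, and reciprocity of this
kind also underlies \cite{Kw,JK}.

\item[(b)] \textbf{Saturation.} Theorem \ref{sat} was conjectured by Kapovich
and Millson \cite{KM}. Earlier results with a factor $2$ are due to Belkale and
Kumar \cite{BK} and to Sam \cite{Sa}. Min \cite{Mi} proved saturation for the
stable orthogonal and symplectic tensor products. Saturation of some other
branching rules is studied in \cite{PR} and \cite{Fe}. These results dilate
highest weights at fixed rank, which cannot give a criterion for
$O_n\subset GL_n$ by \S1.3. Our contribution in 2.1 and 2.2 is to identify the
dilation for which these problems are saturated. Given Theorem \ref{sat}, the
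proofs are short.

\item[(c)] \textbf{Pfaffians and algorithms.} Part 2.3 is modelled on the
determinantal semi-invariants of quivers \cite{DW} and their Pfaffian analogues
\cite{LZ}. Deciding positivity by saturation and linear programming is the
method of \cite{DM,MNS}. Testing a Pfaffian at a random point goes back to
Lov\'asz \cite{Lo}.

\item[(d)] \textbf{What is not proved.} Five families now have a criterion by
linear inequalities and a congruence. They are the two general linear families,
those of 2.1 and 2.2, and $GL_n\subset O_{2n}$, for which one applies
Proposition \ref{levi} to the one or two $SO_{2n}$-constituents. For the
diagonal pair of the full group $O_n$, and for the four families that involve a
symplectic group, we prove only 2.3 and Corollary \ref{RP}. The symplectic
analogue of (b)$\Rightarrow$(a) in 2.1 is false: $\F{(2)}{2n}$ has no
$Sp_{2n}$-invariant, while $\F{(2,2)}{4n}$ has an $Sp_{4n}$-invariant. We make
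no claim about binary input.
\end{enumerate}

\section{Dual Pairs and Reciprocity}

\subsection{Duality on the Exterior Algebra}
Let
\[
S_n=\Ext(\C^n\ot\C^m)\cong(\Ext\C^n)^{\ot m}.
\]
Choose an orthonormal basis of $\C^n$. Let $\psi_{si}$ be exterior
multiplication by its $s$-th vector in the $i$-th copy of $\C^n$, and let
$\partial_{si}$ be the corresponding contraction. The operators
\begin{equation}\label{ops}
\frac n2\,\delta_{ij}-\sum_{s=1}^n\psi_{sj}\partial_{si},\qquad
\sum_{s=1}^n\partial_{si}\partial_{sj},\qquad
\sum_{s=1}^n\psi_{si}\psi_{sj}
\end{equation}
define an action of $\so_{2m}$ that commutes with $O_n$. Those of the first
kind give the action of $\gl_m$, and they commute with $GL_n$. With this
convention, a vector of degree $d_i$ in the $i$-th copy has weight
$(\frac n2-d_1,\dots,\frac n2-d_m)$.

\begin{thm}[Skew duality; see \cite{Ho}]\label{skew}
For all $n\ge1$ and $m\ge2$,
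\begin{align*}
S_n&\cong\bigoplus_{\la}\F{\la}{n}\ot L(w_n(\la))
&&\text{under } GL_n\times\gl_m,\\
S_n&\cong\bigoplus_{\mu}\E{\mu}{n}\ot D(w_n(\mu))
&&\text{under } O_n\times\so_{2m}.
\end{align*}
The first sum is over partitions with at most $n$ rows and at most $m$ columns.
The second is over $n$-admissible partitions with at most $m$ columns.
\end{thm}

On the polynomial algebra used in \cite{HTW}, the dual modules are infinite
dimensional, and the stable range is needed to control their structure. The
modules $D(a)$ are finite dimensional, and no such condition arises.

\subsection{Reciprocity Pairs}

\begin{prop}\label{rec}
Under the hypotheses of 2.1 and 2.2 respectively,
\begin{align}
[\F{\la}{n},\E{\mu}{n}]&=[D(w_n(\mu)),L(w_n(\la))],\label{rec1}\\
[\E{\la}{p+q},\E{\mu}{p}\ot\E{\nu}{q}]
&=[D(w_p(\mu))\ot D(w_q(\nu)),D(w_{p+q}(\la))].\label{rec2}
\end{align}
\end{prop}

\begin{proof}
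By the two decompositions in Theorem \ref{skew}, both sides of \eqref{rec1}
equal the multiplicity of $\E{\mu}{n}\ot L(w_n(\la))$ in $S_n$ under
$O_n\times\gl_m$.

Each operator in \eqref{ops} for $n=p+q$ is the sum of the corresponding even
operators for $p$ and for $q$. Hence $S_{p+q}\cong S_p\ot S_q$ under
$O_p\times O_q\times\so_{2m}$. Both sides of \eqref{rec2} equal the
multiplicity of $\E{\mu}{p}\ot\E{\nu}{q}\ot D(w_{p+q}(\la))$ in this module.
\end{proof}

\subsection{Symmetric Pairs and Invariant Forms}
Let $H=\prod_iH_i$, where $H_i$ is $GL(V_i)$, $O(V_i)$ or $Sp(V_i)$. Call an
$H$-module \emph{standard} if it is a direct sum of copies of the $V_i$ and the
$V_i^*$. Table I shows that, for each of the ten pairs, the defining module of
each factor of $G$ is standard for $H$. So is its dual, and therefore so is the
module $M$ of \S2.3.

\begin{center}
\medskip\textbf{Table I: Classical Symmetric Pairs}\\[6pt]
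\begin{tabular}{|c|c|c|c|}\hline
Embedding&$H$&$G$&Defining module under $H$\\\hline
Diagonal&$GL_n$&$GL_n\times GL_n$&$V_1$\\
Diagonal&$O_n$&$O_n\times O_n$&$V_1$\\
Diagonal&$Sp_{2n}$&$Sp_{2n}\times Sp_{2n}$&$V_1$\\\hline
Direct Sum&$GL_p\times GL_q$&$GL_{p+q}$&$V_1\oplus V_2$\\
Direct Sum&$O_p\times O_q$&$O_{p+q}$&$V_1\oplus V_2$\\
Direct Sum&$Sp_{2p}\times Sp_{2q}$&$Sp_{2(p+q)}$&$V_1\oplus V_2$\\\hline
Polarization&$GL_n$&$O_{2n}$&$V_1\oplus V_1^*$\\
Polarization&$GL_n$&$Sp_{2n}$&$V_1\oplus V_1^*$\\\hline
Bilinear Form&$O_n$&$GL_n$&$V_1$\\
Bilinear Form&$Sp_{2n}$&$GL_{2n}$&$V_1$\\\hline
\end{tabular}\medskip
\end{center}

By Schur's lemma, an invariant skew-symmetric form on a standard module is a
sum of one term for each factor $H_i$. For an orthogonal factor, the term is
the form of $V_i$ tensored with an arbitrary skew-symmetric matrix, indexed by
the copies of $V_i$. For a symplectic factor, the matrix is an arbitrary
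symmetric one. For a general linear factor, an arbitrary rectangular matrix
pairs the copies of $V_i$ with the copies of $V_i^*$, and the pairing is
extended skew-symmetrically.

\begin{prop}\label{fft}
Let $M$ be a standard $H$-module and let $\cA=(\Ext^2M^*)^H$. Then
$(\Ext^dM^*)^H$ is zero for odd $d$. For even $d$ it is spanned by the powers
$\omega^{d/2}$ with $\omega\in\cA$.
\end{prop}

\begin{proof}
By the first fundamental theorem for the groups $GL$, $O$ and $Sp$ \cite{GW},
the invariants in $(M^*)^{\ot d}$ are spanned by tensor products of invariants
of degree two, with the tensor factors permuted. In particular there are none
for odd $d$. Since $H$ is reductive, these invariants map onto
$(\Ext^dM^*)^H$. That space is therefore spanned by products of $d/2$ elements
of $\cA$. Elements of $\cA$ commute with one another, so by polarization every
such product is a linear combination of powers $\omega^{d/2}$.
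\end{proof}

\section{Proofs}

\subsection{Proof of the Bilinear Form Criterion}
We first pass from tensor products to the Levi subalgebra $\gl_m$ by a standard
device (compare \cite{HKM}).

\begin{prop}\label{levi}
Let $a$ be a dominant weight and $b$ a non-increasing weight of $\so_{2m}$. For
every integer $t\ge\max(a_1,|b_m|)$,
\begin{equation}\label{shift}
[D(a),L(b)]=[D(a)\ot D(t\one),D(b+t\one)].
\end{equation}
If $a-b\in Q$ and $[D(ka),L(kb)]>0$ for some integer $k\ge1$, then
$[D(a),L(b)]>0$.
\end{prop}

\begin{proof}
The weight $b+t\one$ is non-increasing and non-negative, hence dominant. Let
$x_1,\dots,x_m$ be root vectors for the simple roots
$\alpha_i=\epsilon_i-\epsilon_{i+1}$ ($i<m$) and
$\alpha_m=\epsilon_{m-1}+\epsilon_m$. The weight $t\one$ pairs to $0$ with
$\alpha_i$ for $i<m$, and to $2t$ with $\alpha_m$. By the formula of
Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}, the right side of
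\eqref{shift} is the dimension of the space of vectors $v\in D(a)$ of weight
$b$ such that
\[
x_1v=\dots=x_{m-1}v=0,\qquad x_m^{2t+1}v=0 .
\]
Every coordinate of every weight of $D(a)$ has absolute value at most $a_1$.
So the pairing of such a weight with $\alpha_m$ lies in $[-2t,2t]$. The
operator $x_m$ raises this pairing by $2$, and hence $x_m^{2t+1}=0$ on $D(a)$.
The remaining conditions say that $v$ is a highest weight vector for $\gl_m$.
This proves \eqref{shift}.

For the second assertion, apply \eqref{shift} to $ka$, $kb$ and $kt$. It gives
\[
[D(ka)\ot D(kt\one),D(k(b+t\one))]>0 .
\]
Since $a+t\one-(b+t\one)=a-b\in Q$, Theorem \ref{sat} shows that the right side
of \eqref{shift} is positive.
\end{proof}

To prove 2.1, put $a=w_n(\mu)$ and $b=w_n(\la)$. The vector $a-b$ has integer
entries with sum $|\la|-|\mu|$. So $a-b\in Q$ if and only if $|\la|+|\mu|$ is
even.

Repeating rows does not change the number of columns, so the same $m$ serves
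for every $k$. The partition $\mu^{[k]}$ is $kn$-admissible, $\la^{[k]}$ has at
most $kn$ rows, and
\begin{equation}\label{scale}
w_{kn}(\la^{[k]})=k\,w_n(\la),\qquad w_{kn}(\mu^{[k]})=k\,w_n(\mu).
\end{equation}
Therefore \eqref{rec1} gives, for every $k\ge1$,
\[
[\F{\la^{[k]}}{kn},\E{\mu^{[k]}}{kn}]=[D(ka),L(kb)].
\]
If (a) holds, then $b$ is a weight of $D(a)$, so $a-b\in Q$ and (b) holds with
$k=1$. Proposition \ref{levi} shows that (b) implies (a). The second half of
Theorem \ref{moment} shows that (b) and (c) are equivalent. \qed

\subsection{Proof of the Direct Sum Criterion}
Put $a=w_p(\mu)$, $b=w_q(\nu)$ and $c=w_{p+q}(\la)$. The vector $a+b-c$ has
integer entries with sum $|\la|-|\mu|-|\nu|$. So it lies in $Q$ if and only if
$|\la|+|\mu|+|\nu|$ is even. By \eqref{rec2} and \eqref{scale},
\[
[\E{\la^{[k]}}{kp+kq},\E{\mu^{[k]}}{kp}\ot\E{\nu^{[k]}}{kq}]
=[D(ka)\ot D(kb),D(kc)]
\]
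for every $k\ge1$. If (a) holds, then $c$ is a weight of $D(a)\ot D(b)$, so
$a+b-c\in Q$ and (b) holds with $k=1$. Theorem \ref{sat} shows that (b) implies
(a). The first half of Theorem \ref{moment} shows that (b) and (c) are
equivalent. \qed

\subsection{Proof of the Pfaffian Rule}
Let $v_\pi\in\Ext M(\pi)$ be the exterior product of the list $B(\pi)$. We claim
that $v_\pi$ generates a copy of $\pi$. It is enough to treat a single
classical group.

The algebra $\Ext M(\pi)$ is the tensor product of the exterior algebras of the
summands, and $v_\pi$ is the tensor product of vectors
$e_1\wedge\dots\wedge e_c$ and $e_N^*\wedge\dots\wedge e_{N+1-c}^*$. It is thus
a highest weight vector for $GL_N$ of weight $(\la^+,\la^-)$, or of weight
$\la$. This proves the claim for $GL_N$.

For $O_N$ and $Sp_N$, the form pairs $e_i$ only with $e_{N+1-i}$. Two different
columns have total length at most $N$, so every contraction of $v_\pi$ between
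two columns vanishes. A contraction within one column vanishes by antisymmetry
for $O_N$, and because $c\le N/2$ for $Sp_N$. Hence $v_\pi$ is a non-zero
traceless tensor in a copy of $\F{\la}{N}$, and it generates $\pi$. This proves
the claim.

Applying the claim to $\pi$ and to $\tau^*$, we realize $\pi\ot\tau^*$ as an
$H$-submodule of $\Ext^dM$. Let $T$ be the space of $H$-invariant linear forms
on $\pi\ot\tau^*$. Then $\dim T=[\pi,\tau]$. By complete reducibility,
restriction maps $(\Ext^dM^*)^H$ onto $T$. By Proposition \ref{fft}, $T=0$ if
$d$ is odd, and $T$ is spanned by the restrictions of the powers
$\omega^{d/2}$ if $d$ is even.

Send $f\in T$ to the function $g\mapsto f(gv_\pi\ot v_{\tau^*})$ on $G$. This
linear map is injective. Indeed, if the function is zero, then for all $g\in G$
and $h\in H$,
\[
f(gv_\pi\ot hv_{\tau^*})=f(h^{-1}gv_\pi\ot v_{\tau^*})=0,
\]
and the vectors $gv_\pi\ot hv_{\tau^*}$ span $\pi\ot\tau^*$. Finally,
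$gv_\pi\ot v_{\tau^*}=u_1\wedge\dots\wedge u_d$, and
\[
\omega^{d/2}(u_1\wedge\dots\wedge u_d)=(d/2)!\,P(g,\omega).
\]
So the image of $T$ is the span of the functions $P(\,\cdot\,,\omega)$. \qed

\subsection{Proofs of the Consequences}

\begin{proof}[Proof of Corollary \ref{cone}]
Fix $a,b,c$. The system of Theorem \ref{BZ} has a real solution if and only if
it has a rational one. By homogeneity, this happens if and only if
$[D(ka)\ot D(kb),D(kc)]>0$ for some $k\ge1$.

For 2.2, substitute $(a,b,c)=(w_p(\mu),w_q(\nu),w_{p+q}(\la))$. For 2.1, all
entries of $w_n(\mu)$ and $w_n(\la)$ lie in $[-n/2,n/2]$. So we may take $t=n$
in \eqref{shift} and substitute
\[
(a,b,c)=(w_n(\mu),\ n\one,\ w_n(\la)+n\one).
\]
In both cases, condition (b) becomes the parity condition together with the
real solvability of the system.

The substitutions are linear and homogeneous in the ranks and the column
lengths. So are the conditions that the columns be non-increasing and
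non-negative, and the hypotheses on the partitions in 2.1 and 2.2. Projecting
away the auxiliary variables gives the required cone. If $m$ is taken as small
as the theorem allows, the system has size polynomial in the input. Its
solvability is then decided in polynomial time by linear programming.
\end{proof}

\begin{proof}[Proof of Corollary \ref{RP}]
We may assume that $d$ is even and positive. Let $N$ be the largest dimension
of a defining module of a factor of $G$, and let $\mathfrak n^-$ be the strictly
lower triangular part of the Lie algebra of $G$. The group $G$ has at most four
components. Choose a set $\Gamma$ of signed permutation matrices that represent
them.

The upper triangular Borel subgroup $B^+$ of the identity component fixes the
line $\C v_\pi$, and $\Gamma\exp(\mathfrak n^-)B^+$ is dense in $G$. Hence a
linear combination of the functions $P(\,\cdot\,,\omega)$ that vanishes on
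$\Gamma\exp(\mathfrak n^-)$ vanishes on $G$. For $\gamma\in\Gamma$, the
function $P(\gamma\exp Y,\omega)$ is a polynomial in
$(Y,\omega)\in\mathfrak n^-\times\cA$. Its degree is at most
$\frac d2(2N-1)\le dN$.

For $Y_1,\dots,Y_r\in\mathfrak n^-$ and $\omega_1,\dots,\omega_r\in\cA$, form
the matrix with entries $P(\gamma\exp Y_i,\omega_j)$. Its rows are indexed by
the pairs $(\gamma,i)$ and its columns by $j$. By 2.3, its rank is always at
most $s=\min([\pi,\tau],r)$. Also by 2.3, there are $s$ forms $\omega_j$ that
give linearly independent functions on $\Gamma\exp(\mathfrak n^-)$. These
functions have a non-singular matrix of values at suitable points
$\gamma_i\exp Y_i$, $1\le i\le s$. So some $s\times s$ minor is a non-zero
polynomial in the $Y_i$ and $\omega_j$, of degree at most $rdN$.

Use the independent matrix entries as coordinates on $\mathfrak n^-$ and on
$\cA$ (see \S3.3). Choose all coordinates independently and uniformly from
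$\{1,\dots,4rdN\}$. By the Schwartz--Zippel lemma, the rank equals $s$ with
probability at least $3/4$. All matrices involved have polynomial size and
rational entries of polynomial bit length. Their Pfaffians, and the rank, are
computed by elimination in polynomial time. The output never exceeds $s$, so
the case $r=1$ is an $\mathsf{RP}$ algorithm for positivity.
\end{proof}

\end{document}
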